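\documentclass{amsart}

\usepackage{amssymb,mathrsfs,bm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{prop}{Proposition}[section]
 \newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
 \newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
 \newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator\hdim{\dim_H}
\DeclareMathOperator\vol{vol}
\let\eps\varepsilon
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\ms{\mathcal S}
\newcommand\mt{\mathcal T}
\newcommand\Hs{\mathcal H^s}

\begin{document}

\title[The Ideal Class Criterion for Lipschitz Equivalence]%
{A Short Proof of the Ideal Class Criterion for Lipschitz Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Xi and Xiong classified, up to bi-Lipschitz maps, the totally disconnected
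  self-similar sets that satisfy the open set condition and have
  commensurable ratios. Their complete invariant consists of the dimension,
  the commensurability class of the ratios, and an ideal taken up to scaling.
  We give a short, self-contained proof of this theorem in full generality.
  A single recursion, running directly between the two sets, replaces four
  successive constructions of bi-Lipschitz maps. It is driven by a congruence
  in a finite quotient of the ideal and by a piecewise linear map with two
  slopes.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Background}

We write $X\simeq Y$, and call the metric spaces $X$ and $Y$ \emph{Lipschitz
equivalent}, when some bijection $X\to Y$ is Lipschitz together with its
inverse. Such a bijection preserves Hausdorff dimension. Yet dimension does
not decide equivalence even among self-similar Cantor sets, for which Cooper
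and Pignataro~\cite{CP} and Falconer and Marsh~\cite{FM} found algebraic
obstructions.

In 2013 Xi and Xiong~\cite{XX} discovered that the way in which the pieces of
a self-similar set touch gives a further obstruction, namely an ideal class.
They showed that it completes the list of invariants for totally disconnected
sets with the open set condition and commensurable ratios. Our purpose is to
give a simpler proof of their theorem.

\subsection{Main result}

An \emph{iterated function system} (IFS) is here a family
$\ms=\{S_1,\dots,S_N\}$, $N\ge2$, of similarities of some $\R^d$ with ratios
$r_i\in(0,1)$. Its \emph{attractor} $E_\ms$ is the nonempty compact set with
$E_\ms=\bigcup_iS_i(E_\ms)$. Call a nonempty bounded open set $O$
\emph{feasible} if $S_1(O),\dots,S_N(O)$ are disjoint subsets of~$O$. The
\emph{open set condition} (OSC) asks that a feasible set exist.

We quote two classical theorems, both of which assume the OSC. First, if
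$\sum_ir_i^s=1$, then $0<\Hs(E_\ms)<\infty$, so that $\hdim E_\ms=s$
(Hutchinson~\cite{Hut}). Second, some feasible set meets~$E_\ms$
(Schief~\cite{Sch}). We let $\mu_\ms$ be the restriction of $\Hs$ to~$E_\ms$,
normalized to have mass one.

\begin{defn}[ratio root and measure root]
  The IFS $\ms$ has \emph{commensurable ratios} if $r_i=r_\ms^{\lambda_i}$
  for some $r_\ms\in(0,1)$ and positive integers $\lambda_i$ with greatest
  common divisor~$1$. The numbers $r_\ms$ and $p_\ms=r_\ms^s$ are its
  \emph{ratio root} and \emph{measure root}.
\end{defn}

\begin{defn}[the ideal]
  An \emph{interior separated set} is a clopen subset of~$E_\ms$ that lies in
  some feasible set. The $\mu_\ms$-measures of such sets belong to
  $\Z[p_\ms]$ (see Lemma~\ref{l:ideal}), and $I_\ms$ denotes the ideal of
  $\Z[p_\ms]$ that they generate.
\end{defn}

\begin{thm}[Xi and Xiong {\cite[Theorem~1.1]{XX}}]\label{t:main}
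  Let $\ms$ and $\mt$ be IFSs, on possibly different Euclidean spaces, each
  with the OSC, commensurable ratios and a totally disconnected attractor.
  Then $E_\ms\simeq E_\mt$ exactly when the following three conditions hold:
  \begin{enumerate}[\upshape(i)]
    \item $\hdim E_\ms=\hdim E_\mt$;
    \item $\log r_\ms/\log r_\mt\in\Q$;
    \item $I_\ms=aI_\mt$ for a real number~$a$.
  \end{enumerate}
\end{thm}

\subsection{The simplification}

The hard direction is sufficiency. In~\cite{XX} it takes four constructions
of bi-Lipschitz maps, each with its own metric estimates. They compare unions
of interior blocks of equal normalized measure (Lemma~7.2 there), unions of
unequal measure (Lemma~7.3), an interior block with the whole attractor
(Proposition~7.1), and unions of interior blocks in different attractors
(Section~8.2). Two separate criteria are used, one for cylinder structures
and one for dense island structures.

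We use one construction and one metric estimate. Scale the measures so that
both ideals become the same group~$I$, and let $q$ be a common power of the
measure roots. The construction repeats two moves.
\begin{itemize}
  \item Two interior sets whose measures agree modulo $(1-q)I$ can be cut
      into matching pieces whose measure ratios are $q^j$ or $q^{j+1}$, for a
      single~$j$. The measures of matching pieces again agree modulo
      $(1-q)I$.
  \item The group $I/(1-q)I$ is finite. Hence any two sets made of boundedly
      many blocks can be brought into the previous situation by setting aside
      some smaller pairs of sets, again made of boundedly many blocks. All
      blocks that are not interior are set aside at the same time.
\end{itemize}
Thus the boundary, the difference in total measure, and the passage from one
attractor to the other are dealt with together. The cutting of a block into
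pieces of prescribed measures, done in~\cite{XX} by a two-step approximation
based on a primitive matrix and on positivity results in $\Z[p_\ms]$, is
reduced to rounding a vector.

Section~\ref{sec:known} discusses earlier work and says what we borrow from
it. Section~\ref{sec:root} contains the one fact about the measure root that
we need. Section~\ref{sec:blocks} introduces blocks and proves their
properties. Section~\ref{sec:tools} gives the rounding argument and the
metric estimate, and Section~\ref{sec:proof} proves Theorem~\ref{t:main}. No
result of~\cite{XX} is assumed.

\section{Earlier Work on Lipschitz Equivalence}\label{sec:known}

\subsection{The SSC case}

The \emph{strong separation condition} (SSC) requires the sets $S_i(E_\ms)$
to be disjoint. In this setting Cooper and Pignataro~\cite{CP} observed that
a bi-Lipschitz map multiplies the measure by a constant on some small piece,
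and Falconer and Marsh~\cite{FM} showed that it sends each piece to a union
of boundedly many pieces of comparable size. Our proof of necessity, like the
one in~\cite{XX}, follows these two ideas; we include the details that are
omitted there.

Under the SSC one has $I_\ms=\Z[p_\ms]$, and condition~(iii) says that the
two rings coincide. This special case of Theorem~\ref{t:main} appeared
in~\cite{XX21}. G\'asp\'ar~\cite{Gas} has recently shown that, under the SSC
and~(i), condition~(ii) alone characterizes the existence of a Lipschitz
surjection.

\subsection{The OSC case}

The study of touching pieces began with the solution by Rao, Ruan and
Xi~\cite{RRX} of the $\{1,3,5\}$-$\{1,4,5\}$ problem of David and Semmes. It
was continued for systems with equal ratios and a finite graph structure
in~\cite{DH,DLL,LL,XXr}. In those papers the normalized measures are
integers, and pieces are regrouped by arguments of coin problem type.
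Lemma~\ref{l:cut} is an analogue for algebraic numbers; it may also be viewed
as a uniform form of the subset property of Akin's good measures~\cite{Aki}.

The only earlier proof of the whole of Theorem~\ref{t:main} that we know is
the one in~\cite{XX}. We take from it the notions of block and interior
block. Up to notation, the statements in Section~\ref{sec:blocks} come
from~\cite[Section~5]{XX}, and we give them shorter proofs.
Lemma~\ref{l:crit} is a variant of the cylinder criterion
\cite[Lemma~6.1]{XX}, and the finiteness argument in Lemma~\ref{l:min} is
that of \cite[Lemma~6.5]{XX}.

Two ideas come from other subjects. The congruence modulo $(1-q)I$ is the
condition of Bieri and Strebel~\cite[Section~4]{BS} for two intervals to be
related by a piecewise linear map with breaks in~$I$ and slopes in~$q^\Z$.
The proof of Lemma~\ref{l:chain} is the zero-dimensional case of the usual
finite union argument for asymptotic dimension; compare~\cite{BD}.

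\section{An Algebraic Property of the Measure Root}\label{sec:root}

From here through Section~\ref{ssec:cut} we fix one IFS $\ms$ as in
Theorem~\ref{t:main} and drop the subscript from $E$, $\mu$, $r$, $p$
and~$I$. The number $p$ is algebraic, because $\sum_ip^{\lambda_i}=1$.

\begin{lem}\label{l:root}
  Let $\varphi\colon\Q(p)\to\mathbb C$ be $\Q$-linear, and let $x,y\in\Q(p)$
  with $x\ne0$. Then
  \[\varphi(p^{-n}y)-\frac yx\,\varphi(p^{-n}x)=o(p^{-n})
  \quad\text{as $n\to\infty$}.\]
\end{lem}
\begin{proof}
  The field embeddings $\sigma\colon\Q(p)\to\mathbb C$ form a basis of the
  complex vector space of $\Q$-linear maps $\Q(p)\to\mathbb C$, by
  Vandermonde's determinant. So we may take $\varphi=\sigma$. For the
  inclusion, the expression vanishes. For any other embedding it is a
  constant multiple of~$z^{-n}$, where $z=\sigma(p)\ne p$, and it suffices to
  show that $|z|>p$. If $|z|\le p$, then
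  $\sum_iz^{\lambda_i}=1=\sum_ip^{\lambda_i}$ forces
  $z^{\lambda_i}=p^{\lambda_i}$ for every~$i$, as one sees by taking real
  parts. Since $\gcd(\lambda_1,\dots,\lambda_N)=1$, this gives $z=p$, a
  contradiction.
\end{proof}

\section{The Blocks of a Self-similar Set}\label{sec:blocks}

We write $|X|$ for the diameter of a set~$X$. Conjugating by a homothety, we
assume that $|E|=1$. Put $\lambda=\max_i\lambda_i$. For a word $\bm
i=i_1\dots i_n$, let $S_{\bm i}=S_{i_1}\circ\dots\circ S_{i_n}$ and let
$r_{\bm i}$ be its ratio. Then $\mu(S_{\bm i}(F))=r_{\bm i}^s\mu(F)$ for
Borel sets $F\subset E$. If $O$ is feasible, then $E\subset\overline O$.
Therefore, when neither of $\bm i,\bm j$ is a prefix of the other,
\begin{equation}\label{eq:osc}
  S_{\bm i}(O)\cap S_{\bm j}(O)=\emptyset\quad\text{and}\quad
  S_{\bm i}(O)\cap S_{\bm j}(E)=\emptyset.
\end{equation}

For $k\ge0$, a \emph{level-$k$ cell} is a set $S_{\bm i}(E)$ such that
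$r_{\bm i}\le r^k$ and no proper prefix of~$\bm i$ satisfies this inequality.
The level-$k$ cells cover~$E$. Their measures lie in
$\{p^k,\dots,p^{k+\lambda-1}\}$ and add up to~$1$, so their overlaps are
null. Moreover, for each $R>0$ there is an integer $\kappa(R)$, independent
of~$k$, such that
\begin{equation}\label{eq:vol}
  \text{a set of diameter at most $Rr^k$ meets at most $\kappa(R)$ level-$k$
  cells.}
\end{equation}
Indeed, the corresponding sets $S_{\bm i}(O)$ are disjoint, have volume at
least $r^{(k+\lambda)d}\vol(O)$, and lie in a ball of radius $(R+|O|)r^k$.

\subsection{The definition of blocks}

A \emph{$\delta$-chain} is a finite sequence of points in which consecutive
points are at distance at most~$\delta$.

\begin{defn}[block and weight]
  For $k\ge0$, declare two points of~$E$ equivalent if an $r^k$-chain in~$E$
  joins them. The equivalence classes are the \emph{level-$k$ blocks}. The
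  \emph{weight} of a level-$k$ block~$B$ is $p^{-k}\mu(B)$.
\end{defn}

Points in different level-$k$ blocks are more than $r^k$ apart. So these
blocks form a finite clopen partition of~$E$, which is refined as $k$
increases. Each level-$k$ block is a union of level-$k$ cells, and $E$ is the
only block of level~$0$. A block is always considered together with its
level. Its \emph{sub-blocks} are the blocks of the same or higher level that
it contains.

\begin{defn}[interior block]
  A level-$k$ block is \emph{interior} if its closed $r^k$-neighbourhood
  in~$\R^d$ lies in some feasible set. Otherwise it is a \emph{boundary}
  block. Let $V$ be the set of weights of interior blocks of all levels.
\end{defn}

\begin{lem}\label{l:int}
  Interior blocks have the following properties.
  \begin{enumerate}[\upshape(a)]
    \item Every sub-block of an interior block is interior.
    \item An interior separated set is a union of level-$k$ interior blocks
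        for all large~$k$. In particular $V\ne\emptyset$.
    \item If $B$ is a level-$k$ interior block, then the sets $S_{\bm i}(B)$
        with $r_{\bm i}=r^n$ are distinct level-$(k+n)$ interior blocks, of
        the same weight as~$B$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Part~(a) is immediate. An interior separated set~$F$ has positive distance
  from $E\setminus F$ and from the complement of some feasible set, which
  gives the first claim of~(b). A nonempty such $F$ exists, because some
  feasible set meets the totally disconnected compact set~$E$.

  For~(c), let the feasible set $O$ contain the closed $r^k$-neighbourhood
  of~$B$. The closed $r^{k+n}$-neighbourhood of $S_{\bm i}(B)$ lies in
  $S_{\bm i}(O)\subset O$. By~\eqref{eq:osc}, a point of $E$ in this
  neighbourhood is $S_{\bm i}(x)$ for some $x\in E$. This $x$ is within $r^k$
  of~$B$, so $x\in B$. As any two points of $S_{\bm i}(B)$ are joined by an
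  $r^{k+n}$-chain in~$E$, the set $S_{\bm i}(B)$ is a level-$(k+n)$ interior
  block. Its measure is $p^n\mu(B)$. Different words of the same ratio give
  disjoint sets by~\eqref{eq:osc}.
\end{proof}

\subsection{Finiteness of weights}

\begin{prop}\label{p:finite}
  There is a constant $C\ge1$ such that $|B|\le Cr^k$ for every $k$ and every
  level-$k$ block~$B$. The weights of all blocks form a finite set of
  positive elements of~$\Z[p]$.
\end{prop}

In the next lemma, a \emph{copy} is an image of $E$ under a similarity
of~$\R^d$ with ratio in $[r^\lambda,1]$.

\begin{lem}\label{l:chain}
  For every $m\ge1$ and $\eps>0$ there is $\delta>0$ such that every
  $\delta$-chain in a union of at most $m$ copies has diameter less
  than~$\eps$.
\end{lem}
\begin{proof}
  The case $m=1$ holds because $E$ has a finite partition into compact sets
  of diameter less than~$\eps$. Let $m>1$. Choose $0<\eta<\eps/8$ so that
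  $3\eta$-chains in one copy have diameter less than $\eps/2$. By induction,
  choose $\delta\le\eta$ so that $\delta$-chains in a union of at most $m-1$
  copies have diameter less than~$\eta$.

  Take a $\delta$-chain in a union of at most $m$ copies, and let $X$ be one
  of them. Each run of consecutive points outside~$X$ has diameter less
  than~$\eta$. If the chain misses~$X$, we are done. Otherwise its points
  in~$X$ form a $3\eta$-chain, and each of its other points is within $2\eta$
  of one of these. Its diameter is then less than $\eps/2+4\eta<\eps$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:finite}]
  Take $\delta$ from Lemma~\ref{l:chain} for $m=\kappa(2)$ and $\eps=1$, and
  fix $n\ge0$ with $r^n\le\delta$. Suppose that an $r^{k+n}$-chain in~$E$ has
  diameter at least~$r^k$. Its shortest initial segment with this property
  has diameter at most $2r^k$, and so lies in at most $\kappa(2)$ level-$k$
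  cells. After magnification by~$r^{-k}$ this contradicts the lemma. Hence
  level-$(k+n)$ blocks have diameter at most~$r^k$, and $C=r^{-n}$ works.

  By~\eqref{eq:vol}, a level-$k$ block consists of at most $\kappa(C)$
  level-$k$ cells. Its weight is therefore a nonempty sum of at most
  $\kappa(C)$ terms from $\{1,p,\dots,p^{\lambda-1}\}$.
\end{proof}

\subsection{Counting blocks}

\begin{lem}\label{l:count}
  There are $c>0$ and $n_0\ge1$ such that, for $n\ge n_0$, every level-$k$
  block~$B$ contains
  \begin{enumerate}[\upshape(a)]
    \item at least $cp^{-n}$ level-$(k+n)$ interior blocks of each weight
        $v\in V$;
    \item only $o(p^{-n})$ level-$(k+n)$ boundary blocks, uniformly in $k$
        and~$B$.
  \end{enumerate}
\end{lem}
\begin{proof}
  (a) Let $\omega_n$ be the number of words of ratio~$r^n$. It is positive
  for all large~$n$, since $\gcd(\lambda_1,\dots,\lambda_N)=1$. For
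  $n\ge\lambda$ we have
  \[p^n\omega_n=\sum_ip^{\lambda_i}\cdot p^{n-\lambda_i}\omega_{n-\lambda_i},\]
  so each term of the sequence $p^n\omega_n$ is a convex combination of the
  preceding $\lambda$ terms. The sequence is thus eventually bounded below by
  a positive constant.

  For each $v$ in the finite set~$V$, fix an interior block $B_v$ of
  weight~$v$, and let $k_v$ be its level. The block $B$ contains a cell
  $S_{\bm i}(E)$ with $r_{\bm i}=r^{k+\ell}$, $0\le\ell<\lambda$. By
  Lemma~\ref{l:int}(c), the sets $S_{\bm i}S_{\bm j}(B_v)$ with $r_{\bm
  j}=r^{n-\ell-k_v}$ are $\omega_{n-\ell-k_v}$ distinct blocks of the
  required kind.

  (b) Let $w_-$ and $w_+$ be the least and the greatest weight. By~(a), the
  level-$(k+n_0)$ interior blocks in any level-$k$ block carry at least the
  fraction $\eps=cw_-/w_+$ of its measure. By Lemma~\ref{l:int}(a) and
  iteration, the level-$(k+n)$ boundary blocks in~$B$ have total measure at
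  most $(1-\eps)^{\lfloor n/n_0\rfloor}p^kw_+$. Each of them has measure at
  least $p^{k+n}w_-$.
\end{proof}

We can now describe the ideal. Let $\Lambda$ be the additive group generated
by~$V$. It is a free abelian group of finite rank.

\begin{lem}\label{l:ideal}
  We have $p^{-1}\Lambda\subset\Lambda$ and $I=\bigcup_{k\ge0}p^k\Lambda$; in
  particular $pI=I$. If $F$ is any nonempty interior separated set, then the
  measures of the clopen subsets of~$F$ generate $I$ as an additive group.
\end{lem}
\begin{proof}
  Dividing an interior block into its sub-blocks of the next level shows that
  $p^{-1}V\subset\Lambda$. So the groups $p^k\Lambda$ increase with~$k$, and
  their union $G$ satisfies $pG=G$. Thus $G$ is an ideal of~$\Z[p]$.

  By Lemma~\ref{l:int}(b), the measure of every interior separated set lies
  in~$G$. Hence $I\subset G$. Conversely, the clopen subsets of~$F$ are
  interior separated sets. By Lemma~\ref{l:count}(a), their measures include
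  $p^kv$ for all $v\in V$ and all large~$k$, and these numbers generate the
  group~$G$.
\end{proof}

\section{Main Tools of the Proof}\label{sec:tools}

\subsection{Exact decomposition}\label{ssec:cut}

To cut an interior block in given proportions, we share out its small
sub-blocks of each weight in those proportions and then correct the rounding
error.

\begin{lem}\label{l:cut}
  Let $x_1,\dots,x_m$ be positive elements of~$I$ with sum~$x$. All
  sufficiently large $n$ have the following property. For every~$k$, every
  level-$k$ interior block $B$ of weight~$x$ has a partition into sets
  $F_1,\dots,F_m$, each a union of level-$(k+n)$ blocks, with
  $\mu(F_i)=p^kx_i$.
\end{lem}
\begin{proof}
  Define $\pi\colon\Z^V\to\Lambda$ by $\pi(\bm u)=\sum_vu_vv$. As $\Lambda$
  is free, $\pi$ has an additive right inverse
  $\varphi\colon\Lambda\to\Z^V$. Each coordinate of~$\varphi$ extends to a
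  $\Q$-linear function on~$\Q(p)$, so Lemma~\ref{l:root} applies to it. Take
  $n$ large enough that every $p^{-n}x_i$ lies in~$\Lambda$.

  Let $\bm u\in\Z^V$ count the level-$(k+n)$ blocks in~$B$ according to
  weight. Then $\pi(\bm u)=p^{-n}x$. Put $\theta_i=x_i/x$ and, taking integer
  parts coordinatewise,
  \[\bm u_i=\lfloor\theta_i\bm u\rfloor
  +\varphi\bigl(p^{-n}x_i-\pi(\lfloor\theta_i\bm u\rfloor)\bigr)
  \quad(i<m),\qquad \bm u_m=\bm u-\sum_{i<m}\bm u_i.\]
  These are integer vectors with sum~$\bm u$, and $\pi(\bm u_i)=p^{-n}x_i$
  for all~$i$. Since $\varphi\pi$ is a fixed integer matrix,
  \[\varphi\pi(\lfloor\theta_i\bm u\rfloor)=\theta_i\varphi\pi(\bm u)+O(1)
  =\theta_i\varphi(p^{-n}x)+O(1).\]
  Lemma~\ref{l:root} therefore gives, for $i<m$,
  \[\bm u_i=\theta_i\bm u+\varphi(p^{-n}x_i)-\theta_i\varphi(p^{-n}x)+O(1)
  =\theta_i\bm u+o(p^{-n}).\]
  By subtraction, $\bm u_m=\theta_m\bm u+o(p^{-n})$ as well. These error
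  bounds do not depend on $k$ or~$B$. Every coordinate of~$\bm u$ is at least
  $cp^{-n}$ by Lemma~\ref{l:count}(a), so all the $\bm u_i$ are positive once
  $n$ is large. Distribute the level-$(k+n)$ blocks of~$B$ among
  $F_1,\dots,F_m$ as $\bm u_1,\dots,\bm u_m$ prescribe.
\end{proof}

\subsection{Pairs and refinements}\label{ssec:pairs}

From now on $\mt$ is a second IFS as in Theorem~\ref{t:main}. Its data are
written $E'$, $\mu'$, $r'$, $p'$, $I'$ and~$V'$, and we assume $|E'|=1$.

In this subsection we suppose that $r^e=(r')^{e'}=\rho$ for fixed positive
integers $e$ and~$e'$. A \emph{block of rank~$k$} is a level-$ek$ block
of~$E$ or a level-$e'k$ block of~$E'$. In either set, blocks of rank~$k$ have
diameter at most $C\rho^k$, for a common constant $C\ge1$, and are more than
$\rho^k$ apart.

\begin{defn}[pair and refinement]
  A \emph{pair of rank~$k$} is a couple $(A,A')$ whose \emph{sides} $A\subset
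  E$ and $A'\subset E'$ are nonempty unions of blocks of rank~$k$. The rank
  is part of the data. Finitely many pairs $(A_i,A'_i)$ form a
  \emph{partition} of $(A,A')$ if the $A_i$ partition~$A$ and the $A'_i$
  partition~$A'$. The partition is a \emph{$K$-refinement} if the rank of
  each $(A_i,A'_i)$ lies in $\{k+1,\dots,k+K\}$ and each of the sets $A_i$,
  $A'_i$ lies in a single block of rank~$k$.
\end{defn}

\begin{lem}\label{l:crit}
  Let $K\ge1$, and let $\mathscr R$ be a family of pairs containing the pair
  $(E,E')$ of rank~$0$. If every member of~$\mathscr R$ has a $K$-refinement
  into members of~$\mathscr R$, then $E\simeq E'$.
\end{lem}
\begin{proof}
  Refining repeatedly, we obtain a tree of pairs with root $(E,E')$. A pair
  of rank~$k$ in this tree has sides of diameter at most $C\rho^{k-K}$. So
  along each infinite branch the sides, being nested nonempty compact sets,
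  shrink to points $x\in E$ and $x'\in E'$. Every point of~$E$, and every
  point of~$E'$, comes from exactly one branch. Thus $x\mapsto x'$ is a
  bijection.

  Let $x\ne y$, and let $k$ be the rank of the last pair common to their
  branches. Then $x,y$ lie in different blocks of rank $k+K$, and so do
  $x',y'$. Hence both $|x-y|$ and $|x'-y'|$ lie between $\rho^{k+K}$ and
  $C\rho^{k-K}$, and the bijection is bi-Lipschitz with constant
  $C\rho^{-2K}$.
\end{proof}

\section{The Proof of Theorem~\ref{t:main}}\label{sec:proof}

\subsection{Necessity}

Let $f\colon E\to E'$ be a bijection such that $f$ and $f^{-1}$ are
$L$-Lipschitz, $L\ge1$. Then (i) holds; let $s$ be the common dimension. For
a block~$B$ of~$E$ put
\[D(B)=\mu'(f(B))/\mu(B).\]
These numbers are bounded above, because $\Hs(f(B))\le L^s\Hs(B)$. Also,
$D(B)$ is a weighted average, with positive coefficients, of the values
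of~$D$ on the sub-blocks of~$B$ of any one level.

Let $l(k)$ be the least integer with $(r')^{l(k)}\le r^k/L$. Then
$p^k/(p')^{l(k)}$ and $l(k+1)-l(k)$ are bounded. The map $f^{-1}$ takes
$(r')^{l(k)}$-chains to $r^k$-chains, so the image of a level-$k$ block~$B$
is a union of level-$l(k)$ blocks. Their number is bounded, since
$\mu'(f(B))=O(p^k)$ and weights are bounded below. By
Proposition~\ref{p:finite}, there is a finite set $\Gamma\subset(0,\infty)$
such that
\begin{equation}\label{eq:D}
  D(B)\in (p')^{l(k)}p^{-k}\,\Gamma
  \quad\text{for every $k$ and every level-$k$ block $B$}.
\end{equation}

The preimage of an interior block of~$E'$ is nonempty and open in~$E$. So it
contains a block, and hence an interior block~$B_0$. For $k$ at least the
level of~$B_0$, let $D_k$ be the maximum of~$D$ over the level-$k$ blocks
in~$B_0$. The sequence $D_k$ is positive, nondecreasing and bounded, so
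$D_{k+1}/D_k\to1$. By~\eqref{eq:D} this quotient takes only finitely many
values. Therefore $D_k$ equals a constant~$\theta$ for all $k\ge k_1$, say.

By~\eqref{eq:D} again, $(p')^{l(k)}p^{-k}$ takes finitely many values for
$k\ge k_1$. Two of its terms coincide, which gives
$r^{k-j}=(r')^{l(k)-l(j)}$ for some $k>j$. This proves~(ii).

Choose a level-$k_1$ block $B_1\subset B_0$ with $D(B_1)=\theta$. On its
sub-blocks of any one level, $D$ is at most~$\theta$ and has
average~$\theta$, so $D$ is identically~$\theta$. Hence
$\mu'(f(F))=\theta\mu(F)$ for every clopen $F\subset B_1$. Both $B_1$ and
$f(B_1)$ are nonempty interior separated sets, and $f$ matches their clopen
subsets bijectively. Lemma~\ref{l:ideal} gives $I'=\theta I$, which
proves~(iii).

\subsection{Sufficiency}

Assume (i), (ii) and~(iii). Choose $e$, $e'$ and $\rho$ as in
Section~\ref{ssec:pairs}, and put $q=\rho^s=p^e=(p')^{e'}$. Since the ideals
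are nonzero groups, we may assume $a>0$. We equip $E'$ with the measure
$\nu=a\mu'$ and multiply the weights of its blocks by~$a$. Now, in both sets,
a block of rank~$k$ and weight~$v$ has measure~$q^kv$. Since $aI'=I$, the
interior blocks of both sets have weights and measures in~$I$, and
Lemma~\ref{l:cut} applies in both sets to positive elements of~$I$.

For $x,y\in I$ write $x\equiv y$ if $x-y\in(1-q)I$. As $qI=I$, we have
\begin{equation}\label{eq:cong}
  q^jx\equiv x\quad\text{for all $x\in I$ and $j\in\Z$}.
\end{equation}
By Lemma~\ref{l:ideal}, $I=\bigcup_kq^k\Lambda$, so \eqref{eq:cong} shows
that $\Lambda$ maps onto $I/(1-q)I$. The kernel contains
$(q^{-1}-1)\Lambda$, a subgroup of~$\Lambda$ of full rank. Thus $I/(1-q)I$ is
a finite group generated by~$V$. We fix an integer $M$ such that \emph{every
element of~$I$ is congruent to a sum $v_1+\dots+v_l$ with $v_i\in V$ and
$1\le l\le M$}, repetitions being allowed.

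\begin{defn}[kinds of pairs]
  Let $(A,A')$ be a pair of rank~$k$. Its \emph{size} is the larger of the
  numbers of blocks of rank~$k$ in its two sides, and its \emph{slope} is
  $\nu(A')/\mu(A)$. The pair is \emph{interior} if all these blocks are
  interior. An interior pair is \emph{congruent} if $\mu(A)\equiv\nu(A')$. An
  interior pair is \emph{minimal} if it has no partition into two pairs with
  the same rank and slope as itself. For an integer $J\ge1$, let $\mathscr
  M_J$ be the family of minimal pairs, of any rank, whose slope is $q^j$ for
  an integer $j$ with $|j|\le J$.
\end{defn}

By induction on the number of blocks, every interior pair has a partition
into minimal pairs of its own rank and slope. By~\eqref{eq:cong}, the members
of~$\mathscr M_J$ are congruent. We shall apply Lemma~\ref{l:crit} to the
pairs of size at most~$M$ together with a suitable~$\mathscr M_J$. This takes
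three lemmas.

\begin{lem}\label{l:peel}
  There are $n,M_1\ge1$ such that every pair of rank~$k$ and size at most~$M$
  has a partition into pairs of rank $k+n$ of the following form. One of them
  is congruent and has size at most~$M_1$. Each of the others has size at
  most~$M$, and each of its sides lies in a single block of rank~$k$.
\end{lem}
\begin{proof}
  By Lemma~\ref{l:count}, there are integers $n\ge1$ and $b\ge0$ with the
  following property. Every block of any rank~$k$ contains at most $b$
  boundary blocks of rank $k+n$, and at least $Mb+M+1$ interior blocks of
  rank $k+n$ of each weight in $V$ (for~$E$) or in $aV'$ (for~$E'$).

  Let $(A,A')$ have rank~$k$ and size at most~$M$, and break both sides into
  blocks of rank $k+n$. Each side contains at most $Mb$ boundary blocks.
  Match each of these with an interior block from the opposite side, using no
  block twice. This produces pairs of size~$1$. Let $R\subset A$ and
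  $R'\subset A'$ be the unions of the unused blocks. All unused blocks are
  interior, and each block of rank~$k$ in $A$ or~$A'$ still contains at least
  $M+1$ of them of each weight.

  Pick one unused block $G'\subset R'$. By the choice of~$M$,
  \[\mu(R)-\nu(R'\setminus G')\equiv v_1+\dots+v_l
  \quad\text{with $v_i\in V$ and $1\le l\le M$}.\]
  Within one block of rank~$k$ in~$A$, pick distinct unused blocks of weights
  $v_1,\dots,v_l$, and let $G$ be their union. The pair $(G,G')$ has size at
  most~$M$, and $\mu(G)\equiv v_1+\dots+v_l$ by~\eqref{eq:cong}. What remains
  is $(R\setminus G,R'\setminus G')$. Its sides are nonempty, so it is a
  congruent pair. Its size is at most a constant times $Mq^{-n}$, since there
  are finitely many weights.
\end{proof}

\begin{lem}\label{l:pl}
  For all $M_2,J\ge1$ there is $K$ such that every congruent pair of size at
  most~$M_2$ and slope in $[q^J,q^{-J}]$ has a $K$-refinement into members
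  of~$\mathscr M_J$.
\end{lem}
\begin{proof}
  Let $(A,A')$ be such a pair, of rank~$k$. Put $x=q^{-k}\mu(A)$ and
  $y=q^{-k}\nu(A')$, and choose an integer $j$ with $-J\le j<J$ and
  $q^{j+1}x\le y\le q^jx$. By~\eqref{eq:cong} we have $q^jx\equiv y$, so
  \[t=\frac{q^jx-y}{q^j(1-q)}\in I\cap[0,x].\]
  The formula
  \[h(z)=\begin{cases}
    q^{j+1}z, & 0\le z\le t,\\
    y-q^j(x-z), & t\le z\le x,
  \end{cases}\]
  defines an increasing homeomorphism $h\colon[0,x]\to[0,y]$, and $h(z)\in I$
  if and only if $z\in I$.

  Represent the blocks of rank~$k$ in~$A$ by consecutive intervals filling
  $[0,x]$, with lengths equal to their weights. Do the same for $A'$ and
  $[0,y]$. Cut $[0,x]$ at~$t$, at the endpoints of the first family of
  intervals, and at the $h$-preimages of the endpoints of the second family.
  Let $U_1,\dots,U_m$ be the resulting nondegenerate intervals. All cut
  points lie in~$I$. So the lengths $|U_i|$ and $|h(U_i)|$ are positive
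  elements of~$I$, and $|h(U_i)|/|U_i|\in\{q^j,q^{j+1}\}$.

  The interval of each block of~$A$ is tiled by some of the~$U_i$, and that
  of each block of~$A'$ by some of the $h(U_i)$. Apply Lemma~\ref{l:cut} to
  every block, with the lengths of its tiles as the prescribed numbers. For
  all large~$K$ we obtain a partition of $(A,A')$ into interior pairs
  $(A_i,A'_i)$ of rank $k+K$ such that
  \[\mu(A_i)=q^k|U_i|,\qquad\nu(A'_i)=q^k|h(U_i)|,\]
  and each side lies in a single block of rank~$k$. These pairs have slope
  $q^j$ or~$q^{j+1}$. Partitioning each of them into minimal pairs of the
  same rank and slope gives a $K$-refinement into members of~$\mathscr M_J$.

  The numbers to which Lemma~\ref{l:cut} was applied are determined by $j$
  and by the two ordered lists of weights. These lists have at most $M_2$
  entries, taken from finite sets. Only finitely many cases arise, so one
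  $K$ serves for all of them.
\end{proof}

\begin{lem}\label{l:min}
  For each $J$, the members of $\mathscr M_J$ have bounded size.
\end{lem}
\begin{proof}
  It suffices to treat minimal pairs of one slope~$\theta$. Attach to an
  interior pair the vector that counts, on each side, its blocks of each
  weight. This vector determines the slope. If the sizes were unbounded,
  infinitely many vectors would occur. Every sequence in $\Z_{\ge0}^m$ has a
  subsequence that is nondecreasing in all coordinates (Dickson's lemma; pass
  to a subsequence once for each coordinate). So two minimal pairs of
  slope~$\theta$ would have vectors $\bm u\le\bm w$ with $\bm u\ne\bm w$.

  From the pair with vector~$\bm w$, select blocks as $\bm u$ prescribes.
  They form a pair of slope~$\theta$. The remaining sets $R$ and $R'$ satisfy
  $\nu(R')=\theta\mu(R)$ and are not both empty. Hence neither is empty, and
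  they too form a pair of slope~$\theta$. This contradicts minimality.
\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem~\ref{t:main}]
  Take $n$ and $M_1$ from Lemma~\ref{l:peel}. Pairs of size at most~$M_1$
  have only finitely many slopes, so we can choose $J\ge1$ such that all of
  these lie in $[q^J,q^{-J}]$. By Lemma~\ref{l:min}, choose $M_2\ge M_1$
  bounding the sizes in~$\mathscr M_J$. Finally, take $K$ from
  Lemma~\ref{l:pl}. Let
  \[\mathscr R=\{\text{pairs of size at most $M$}\}\cup\mathscr M_J.\]
  This family contains the pair $(E,E')$ of rank~$0$, whose size is~$1$.

  A member of~$\mathscr M_J$ has a $K$-refinement into members of~$\mathscr
  M_J$ by Lemma~\ref{l:pl}. Given a pair of size at most~$M$, apply
  Lemma~\ref{l:peel}, and then apply Lemma~\ref{l:pl} to the congruent pair
  that it produces. The result is an $(n+K)$-refinement into members
  of~$\mathscr R$. Lemma~\ref{l:crit}, with $n+K$ in place of~$K$, gives
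  $E\simeq E'$.
\end{proof}

\end{document}
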